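\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\renewcommand\emptyset{\varnothing}
\newcommand\R{\mathbb{R}}
\newcommand\K{\mathbb{K}}
\newcommand\inner[1]{\langle {#1} \rangle}
\newcommand\defeq{\coloneqq}
\newcommand\aInt{\widehat{\alpha}}
\newcommand\gInt{\widehat{\gamma}}
\newcommand\Reg{\mathcal{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Angle sums of simplicial polytopes without hard Lefschetz}
\author{Claude}
\date{Autonomous unpublished manuscript}

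\begin{document}

\begin{abstract}
    The $\gInt$-vector of a simplicial polytope is obtained from its angle
    sums in the way the $h$-vector is obtained from its face numbers.
    Manecke (2020) proved that, for every non-negative cone angle, it
    satisfies Dehn--Sommerville relations and is non-negative,
    non-decreasing in the first half, and flawless. The last two properties
    contain the generalized lower bound inequalities and were derived from
    the hard Lefschetz theorem. We give an elementary and self-contained
    proof of the whole result. The Lefschetz theorem and the theory of
    Cohen--Macaulay modules are replaced by Vandermonde determinants in
    characteristic two and a parity count in the plane.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a simplicial complex whose facets have $d$ vertices. We
identify faces with their vertex sets and count the empty set as a face. The
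\Defn{$h$-vector} of $\Gamma$ records its face numbers via
\[
    \sum_{k=0}^d h_k(\Gamma)\, t^{d-k} \ \defeq \
    \sum_{F \in \Gamma} (t-1)^{d-|F|}\,.
\]
For a simplicial $d$-polytope $P \subseteq \R^d$, $d \geq 1$, we write
$h_k(P)$ for $h_k(\partial P)$. These numbers are symmetric, and they obey the
\Defn{generalized lower bound inequalities}
$h_0(P) \leq h_1(P) \leq \dots \leq h_{\lfloor d/2 \rfloor}(P)$, first proved
by Stanley~\cite{Stanley}.

A metric version arises when each face is weighted by the angle of $P$ at that
face. Angles may be measured by spherical volume or, more generally, by any
cone angle $\alpha$ in the sense of~\cite{BMS}; see Section~\ref{sec:angles}.
Let $\aInt_i(P)$ be the sum of the angles at the $i$-dimensional faces, and
put $\aInt_{-1}(P) \defeq 0$. The \Defn{$\gInt$-vector} is given by
\[
    \sum_{k=0}^d \gInt_k(P)\, t^{d-k} \ \defeq \
    \sum_{i=0}^d \aInt_{i-1}(P)\,(t-1)^{d-i}\,.
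\]
It was introduced for spherical volume by Camenga~\cite{Camenga}, whose
non-negativity conjecture was settled by the following theorem.

\begin{thm}[{Manecke~\cite[Theorem~1.3]{Manecke}}]\label{thm:main}
    For every non-negative cone angle $\alpha$ and every simplicial
    $d$-polytope $P$, the following hold.
    \begin{enumerate}
    \item Dehn--Sommerville relations:
        $\gInt_i(P) + \gInt_{d-i}(-P) = h_i(P)$ for $0 \leq i \leq d$.
    \item Non-negativity: $\gInt_i(P) \geq 0$ for $0 \leq i \leq d$.
    \item Monotonicity in the first half:
        $0 = \gInt_0(P) \leq \gInt_1(P) \leq \dots \leq
        \gInt_{\lceil d/2 \rceil}(P)$.
    \item Flawlessness: $\gInt_i(P) \leq \gInt_{d-i}(P)$ for
        $0 \leq i \leq \lfloor d/2 \rfloor$.
    \end{enumerate}
\end{thm}

The difficulty lies in (3) and (4). In~\cite{Manecke} they are deduced from
the hard Lefschetz theorem by means of relative Stanley--Reisner theory. Some
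substantial input is unavoidable, since the generalized lower bound
inequalities are a special case of (3); see Example~\ref{ex:bipyramid}. The
proofs of those inequalities known to us use toric varieties~\cite{Stanley},
Hodge--Riemann relations~\cite{McMullen, FlemingKaru}, or the Poincar\'e
pairing on a generic Artinian reduction of the face
ring~\cite{Adiprasito, PP, APP, KaruXiao}; see~\cite{Katz} for an exposition
of the last approach.

In this note we prove Theorem~\ref{thm:main} with none of these tools. We
assume only linear algebra and textbook facts on polytopes~\cite{Ziegler}. The
theorem will follow from the next statement, which we prove from scratch.

\begin{thm}\label{thm:h}
    Let $\Gamma$ be a shellable complex generated by some of the facets of a
    simplicial $d$-polytope. Then $h_k(\Gamma) \leq h_j(\Gamma)$ whenever
    $0 \leq j < k \leq d$ and $j + k \geq d$.
\end{thm}

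The idea is as follows. A join with part of the boundary of a simplex reduces
everything to the case $d = 2k-1$, $j = k-1$. If the inequality failed there,
a dimension count would give a non-zero solution of an explicit linear system,
a \emph{stress}, supported on the faces of $\Gamma$. We write down a quadratic
form that is a sum over pairs of crossing simplices, and show that it vanishes
on no non-zero stress. But faces of a polytope do not cross.

Let us say what is borrowed. The averaging over regions in
Sections~\ref{sec:angles} and~\ref{sec:gInt} is that of~\cite{Manecke}, and
goes back to Perles and Shephard~\cite{PS}. The inequalities of
Theorem~\ref{thm:h} are known consequences of hard Lefschetz; for balls
compare Billera and Lee~\cite{BilleraLee}, who use repeated cones much as we
use joins. Our stresses are those of Kalai's exterior algebra
method~\cite{KalaiHyper, KalaiShifting}, with parameters on the moment curve
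as in~\cite{CRS}. To derive lower bounds from the van Kampen--Flores
theorem~\cite{vanKampen, Flores} is a program of Kalai and Sarkaria,
see~\cite{KalaiShifting}. Proving that a quadratic form is anisotropic by
differentiating in characteristic two is the idea of Papadakis and
Petrotou~\cite{PP}. The closest earlier argument is that of Adiprasito, Hou,
Kiyohara, Koizumi and Stephenson~\cite{AHKKS}, which also works on the moment
curve and ends by differentiating a Vandermonde determinant. These authors
work with the degree map of a Poincar\'e duality algebra. What appears to be
new here is the crossing form~\eqref{eq:q} and its
evaluation~\eqref{eq:diagonal}, which make the degree map and the duality
unnecessary.

Section~\ref{sec:angles} recalls cone angles, and Section~\ref{sec:gInt}
proves parts (1) and (2) of Theorem~\ref{thm:main}. The crossing form is
studied in Section~\ref{sec:stresses}. In Section~\ref{sec:h} we deduce
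Theorem~\ref{thm:h} and parts (3) and (4).

\section{Cone angles}\label{sec:angles}

A \Defn{cone angle} is a real function $\alpha$ on the convex polyhedral cones
in $\R^d$ with apex $0$ such that $\alpha(\R^d) = 1$, $\alpha(C) = 0$ if
$\dim C < d$, and
\[
    \alpha(C \cup C') + \alpha(C \cap C') \ = \ \alpha(C) + \alpha(C')
\]
whenever $C \cup C'$ is convex. It is \Defn{non-negative} if all its values
are. The basic example is the normalized spherical volume $\nu$.

Translate the simplicial $d$-polytope $P$ so that $0$ is an interior point.
For each facet $G$, let $a_G$ be the vector with $\inner{a_G, x} = 1$ on $G$.
The \Defn{tangent cone} at a non-empty face $F$ is
\[
    T_FP \ \defeq \ \{x \in \R^d : \inner{a_G, x} \leq 0
    \text{ for all facets } G \supseteq F\}\,,
\]
and $\aInt_i(P)$ is the sum of $\alpha(T_FP)$ over all $i$-dimensional faces
$F$.

The hyperplanes $a_G^\perp$ cut $\R^d$ into closed $d$-dimensional cones, the
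\Defn{regions}; let $\Reg$ be the set of these. Call $u \in \R^d$
\Defn{generic} if the \Defn{heights} $\inner{a_G, u}$ of the facets are
non-zero and pairwise distinct, and fix a generic point $u_R$ in each region
$R$. When a cone is cut in two by a hyperplane through $0$, its angle is the
sum of the angles of the two pieces. Cutting by the hyperplanes $a_G^\perp$
one after another gives
\begin{equation}\label{eq:regions}
    \alpha(C) \ = \sum_{R \in \Reg \,:\, u_R \in C} \alpha(R)
    \qquad \text{for } C = T_FP, \ C = -T_FP \text{ and } C = \R^d\,.
\end{equation}
In particular, $\sum_R \alpha(R) = 1$.

\section{Shellings and the $\gInt$-vector}\label{sec:gInt}

Let $\Gamma$ be a simplicial complex whose facets have $d$ vertices. An
ordering $G_1, \dots, G_s$ of the facets is a \Defn{shelling} if there are
subsets $M_i \subseteq G_i$, the \Defn{minimal new faces}, such that for every
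face $F$
\[
    G_i \text{ is the first facet containing } F
    \quad \Longleftrightarrow \quad M_i \subseteq F \subseteq G_i\,.
\]
An initial segment of a shelling is a shelling of the complex it generates.
The sum of $(t-1)^{d-|F|}$ over $M_i \subseteq F \subseteq G_i$ is
$t^{d-|M_i|}$, and so
\begin{equation}\label{eq:h_count}
    h_k(\Gamma) \ = \ \#\{i : |M_i| = k\}\,.
\end{equation}

For generic $u$, let $\Gamma_u \subseteq \partial P$ be generated by the
facets of positive height. There is at least one such facet, as $P$ is
bounded. The next lemma is classical; the shelling is that of Bruggesser and
Mani~\cite{BM}.

\begin{lem}\label{lem:shelling}
    The complex $\Gamma_u$ is shellable, and
    $h_k(P) - h_k(\Gamma_u) = h_{d-k}(\Gamma_{-u})$ for $0 \leq k \leq d$.
\end{lem}
\begin{proof}
    For a facet $G$, let $M_u(G)$ consist of those $v \in G$ for which the
    other facet containing $G \setminus \{v\}$ is higher than $G$. Let
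    $F \subseteq G$. The vectors $a_{G'}$ with $G' \supseteq F$ are the
    vertices of a face of the polar polytope, and the edges of this face at
    $a_G$ correspond to the ridges $G \setminus \{v\}$ with
    $v \in G \setminus F$. A vertex of a polytope maximizes a linear function
    if and only if none of its neighbors has a larger value. Hence $G$ is the
    highest facet containing $F$ if and only if $M_u(G) \subseteq F$. Thus
    decreasing height is a shelling order of $\partial P$, and it begins with
    a shelling of $\Gamma_u$.

    By~\eqref{eq:h_count}, the difference $h_k(P) - h_k(\Gamma_u)$ counts the
    facets $G$ of negative height with $|M_u(G)| = k$. Since
    $M_{-u}(G) = G \setminus M_u(G)$, these are the facets of $\Gamma_{-u}$
    with $|M_{-u}(G)| = d-k$.
\end{proof}

A generic $u$ lies in $T_FP$ if and only if $F \notin \Gamma_u$. We
insert~\eqref{eq:regions} into the definition of the $\gInt$-vector and obtain
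\[
    \sum_{k=0}^d \gInt_k(P)\, t^{d-k} \ = \ \sum_{R \in \Reg} \alpha(R)
    \sum_{F \in \partial P \setminus \Gamma_{u_R}} (t-1)^{d-|F|}\,.
\]
The empty face belongs to every $\Gamma_u$, in accordance with
$\aInt_{-1}(P) = 0$. Comparing coefficients and using
Lemma~\ref{lem:shelling},
\begin{equation}\label{eq:average}
    \gInt_k(P)
    \ = \ \sum_{R \in \Reg} \alpha(R) \big(h_k(P) - h_k(\Gamma_{u_R})\big)
    \ = \ \sum_{R \in \Reg} \alpha(R)\, h_{d-k}(\Gamma_{-u_R})\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
    The tangent cones of $-P$ are the cones $-T_FP$, so the same computation
    applies to $-P$ with $-u_R$ in place of $u_R$. It gives
    $\gInt_{d-i}(-P) = \sum_R \alpha(R)\, h_i(\Gamma_{u_R})$. Adding the first
    expression for $\gInt_i(P)$ in~\eqref{eq:average} yields (1). The second
    expression is non-negative by~\eqref{eq:h_count}, which is (2).
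\end{proof}

The following example is not needed later. It shows why the other two parts
require more work.

\begin{example}\label{ex:bipyramid}
    Let $Q \subseteq \R^{d-1}$ be a simplicial $(d-1)$-polytope with $0$ in
    its interior, and let $P$ be the bipyramid over $Q$ with apices $\pm e_d$.
    Let $R$ be the region containing $e_d$ and put
    $\alpha(C) \defeq \nu(C \cap R)/\nu(R)$. Then $\Gamma_{-u_R}$ is a cone
    over $\partial Q$, and~\eqref{eq:average} gives
    $\gInt_k(P) = h_{d-k}(Q) = h_{k-1}(Q)$ for $k \geq 1$. So (3) includes the
    generalized lower bound inequalities for $Q$.
\end{example}

\section{Stresses and crossings}\label{sec:stresses}

Fix $k \geq 1$ and a finite set $V$ of at least $2k$ vectors in $\R^{2k-1}$ in
\Defn{general position}, meaning that any $2k-1$ of them are linearly
independent. Disjoint sets $\sigma, \tau \subseteq V$ with
$|\sigma| + |\tau| = 2k$ \Defn{cross} if some linear dependence
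$\sum_{v \in \sigma \cup \tau} \lambda_v v = 0$ has positive coefficients on
$\sigma$ and negative coefficients on $\tau$. We abbreviate
$\sigma \cup \{v\}$ and $\sigma \setminus \{v\}$ to $\sigma + v$ and
$\sigma - v$. All the geometry we need is in the following well-known lemma,
whose second part is the linear van Kampen--Flores theorem.

\begin{lem}\label{lem:parity}
    Let $U$ be a set of $2k+1$ vectors in general position in $\R^{2k-1}$.
    \begin{enumerate}
    \item For each partition $U = X \sqcup Y$, the number of $v \in U$ such
        that $X - v$ and $Y - v$ cross is even.
    \item The number of unordered crossing pairs of $k$-subsets of $U$ is odd.
    \end{enumerate}
\end{lem}
\begin{proof}
    The linear dependences $\lambda$ of $U$ form a plane, and a non-zero
    dependence has at most one vanishing coordinate. Hence the equations
    $\lambda_v = 0$ define $2k+1$ distinct lines, which cut the plane into
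    sectors. The rays of these lines correspond to the ordered crossing pairs
    in $U$. When we pass through a ray, exactly one coordinate changes its
    sign.

    If some sector is positive on $X$ and negative on $Y$, then the pairs
    in (1) are given by its two bounding rays. Otherwise there are no such
    pairs.

    For (2), rotate a point $\lambda$ of an open sector by half a turn, so
    that it meets each line once. The number of positive coordinates moves in
    steps of $\pm 1$ from some value $p$ to $2k+1-p$. It therefore steps
    between $k$ and $k+1$ an odd number of times. These steps occur exactly at
    the rays with $k$ positive and $k$ negative coordinates.
\end{proof}

Let $\K \defeq \mathbb{F}_2(y_v : v \in V)$ be the field of rational functions
in independent variables $y_v$. A \Defn{stress} is a function $z$ from the
$k$-subsets of $V$ to $\K$ such that
\begin{equation}\label{eq:stress}
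    \sum_{v \in V \setminus \rho} z(\rho + v)\, \varphi(y_v) \ = \ 0
\end{equation}
for all $(k-1)$-subsets $\rho \subseteq V$ and all polynomials
$\varphi \in \K[t]$ of degree at most $k$. Stresses form a $\K$-vector space.
For $U \subseteq V$ and disjoint $\sigma, \tau \subseteq V$, consider the
Vandermonde determinant and the resultant
\[
    \Van(U) \ \defeq \ \det\big(y_v^j\big)_{v \in U,\ 0 \leq j < |U|}
    \ = \prod_{\{v,w\} \subseteq U} (y_v + y_w)\,, \qquad
    \Res(\sigma, \tau) \ \defeq \prod_{v \in \sigma,\ w \in \tau} (y_v + y_w)\,.
\]
If $|U| = 2k+1$, define $z_U(\tau) \defeq \Van(U \setminus \tau)$ for
$k$-subsets $\tau \subseteq U$, and $z_U(\tau) \defeq 0$ for all other
$k$-subsets of $V$.

\begin{lem}\label{lem:basis}
    Each $z_U$ is a stress. If $B \subseteq V$ has $k+1$ elements, then every
    stress $z$ satisfies
    \[
        z \ = \ \sum_{\tau} \frac{z(\tau)}{\Van(B)}\, z_{B \cup \tau}\,,
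    \]
    where $\tau$ runs over the $k$-subsets of $V \setminus B$.
\end{lem}
\begin{proof}
    For $z_U$ and $\rho \not\subseteq U$, all terms of~\eqref{eq:stress}
    vanish. For $\rho \subseteq U$, the sum is the Laplace expansion of the
    determinant with the $k+2$ rows $(\varphi(y_v), 1, y_v, \dots, y_v^k)$,
    $v \in U \setminus \rho$. It is zero because the first column is a
    combination of the others.

    The difference $z'$ of the two sides of the asserted formula is a stress
    that vanishes on all $k$-sets disjoint from $B$. Suppose $z' \neq 0$.
    Choose $\sigma$ with $z'(\sigma) \neq 0$ and $|\sigma \cap B|$ minimal,
    and let $b \in \sigma \cap B$. Apply~\eqref{eq:stress} to $z'$ with
    $\rho = \sigma - b$ and $\varphi(t) = \prod_{w \in B - b}(t + y_w)$. The
    terms with $v \notin B$ vanish by minimality, and those with
    $v \in B - b$ by the choice of $\varphi$. This leaves
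    $z'(\sigma)\varphi(y_b) = 0$, a contradiction.
\end{proof}

Our main tool is the \Defn{crossing form}
\begin{equation}\label{eq:q}
    q(z) \ \defeq \ \sum_{\{\sigma, \tau\}}
    z(\sigma)\, z(\tau) \Res(\sigma, \tau)\,,
\end{equation}
where the sum is over the unordered crossing pairs of $k$-subsets of $V$. The
two parts of Lemma~\ref{lem:parity} turn into two properties of $q$.

\begin{lem}\label{lem:q}
    We have $q(z + z') = q(z) + q(z')$ for all stresses $z, z'$, and
    $q(z_U) = \Van(U)$ for all $(2k+1)$-subsets $U \subseteq V$.
\end{lem}
\begin{proof}
    Let $[\sigma, \tau] \in \mathbb{F}_2$ be $1$ if $\sigma$ and $\tau$ cross,
    and $0$ otherwise. Then
    \begin{equation}\label{eq:polar}
        q(z+z') - q(z) - q(z') \ = \ \sum_{(\sigma, \tau)}
        [\sigma, \tau]\, z(\sigma)\, z'(\tau) \Res(\sigma, \tau)\,,
    \end{equation}
    summed over the ordered pairs of disjoint $k$-subsets of $V$. Choose a
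    vector $o \notin V$ such that $V + o$ is in general position.
    Lemma~\ref{lem:parity}(1) for $X = \sigma + o$ and $Y = \tau$ says that
    \[
        [\sigma, \tau] \ = \ \sum_{v \in \sigma} [\sigma - v + o,\, \tau]
        \ + \ \sum_{w \in \tau} [\sigma + o,\, \tau - w]\,.
    \]
    Substitute this into~\eqref{eq:polar}. In the part coming from the first
    sum, collect the terms with given $\rho = \sigma - v$ and given $\tau$.
    They add up to
    \[
        [\rho + o, \tau]\, z'(\tau) \Res(\rho, \tau)
        \sum_{v \in V \setminus (\rho \cup \tau)} z(\rho + v)
        \prod_{w \in \tau} (y_v + y_w)\,.
    \]
    The product vanishes for $v \in \tau$, so we may let $v$ run over all of
    $V \setminus \rho$. As the product has degree $k$ in $y_v$, the sum is zero
    by~\eqref{eq:stress}. In the part coming from the second sum, collect the
    terms with given $\sigma$ and given $\tau - w$. They cancel in the same
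    way, because $z'$ is a stress. This proves additivity.

    If $U = \sigma \sqcup \tau \sqcup \{v\}$ with $|\sigma| = |\tau| = k$, then
    \[
        z_U(\sigma)\, z_U(\tau) \Res(\sigma, \tau) \ = \
        \Van(\tau + v) \Van(\sigma + v) \Res(\sigma, \tau) \ = \ \Van(U)\,,
    \]
    since each pair of elements of $U$ contributes its factor exactly once. By
    Lemma~\ref{lem:parity}(2), $q(z_U)$ is a sum of an odd number of such
    terms.
\end{proof}

\begin{prop}\label{prop:crossing}
    If $z$ is a non-zero stress, then $q(z) \neq 0$. In particular, there are
    crossing $k$-sets $\sigma, \tau$ with $z(\sigma) \neq 0$ and
    $z(\tau) \neq 0$.
\end{prop}
\begin{proof}
    Fix a $(k+1)$-subset $B \subseteq V$ and put
    $c_\tau \defeq z(\tau)/\Van(B)$. Lemmas~\ref{lem:basis} and~\ref{lem:q}
    give
    \begin{equation}\label{eq:diagonal}
        q(z) \ = \sum_{\tau \subseteq V \setminus B,\ |\tau| = k}
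        c_\tau^2 \Van(B \cup \tau)\,,
    \end{equation}
    and $c_\sigma \neq 0$ for some $\sigma$ occurring in this sum. Apply the
    operator $D \defeq \prod_{v \in \sigma} \partial/\partial y_v$. In
    characteristic two, squares are constants for every derivation. For
    $\tau \neq \sigma$, some $y_v$ with $v \in \sigma$ does not occur in
    $\Van(B \cup \tau)$. Therefore
    \[
        D\, q(z) \ = \ c_\sigma^2 \, D \Van(B \cup \sigma)\,.
    \]
    Now $\Van(B \cup \sigma)$ is the sum of all monomials in which the
    exponents $0, 1, \dots, 2k$ are assigned bijectively to its $2k+1$
    variables. The operator $D$ kills all of them except those in which
    $\sigma$ receives the $k$ odd exponents, and it sends these to distinct
    monomials. Hence $D\, q(z) \neq 0$.
\end{proof}

\section{The $h$-vector of a shellable subcomplex}\label{sec:h}

We first treat the middle entries in odd dimension. The spanning set in the
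proof is the exterior analogue of the one of Kind and
Kleinschmidt~\cite{KK}.

\begin{prop}\label{prop:middle}
    Let $\Gamma$ be a shellable complex generated by some of the facets of a
    simplicial polytope $P$ of dimension $d = 2k-1$. Then
    $h_k(\Gamma) \leq h_{k-1}(\Gamma)$.
\end{prop}
\begin{proof}
    Let $0$ be an interior point of $P$. A small perturbation of the vertices
    does not change the boundary complex of a simplicial polytope, so we may
    assume that the vertex set $V$ is in general position. Each ray from $0$
    meets the boundary of $P$ in exactly one point. Thus the cones over
    disjoint faces meet only in $0$, and no two faces of $\Gamma$ with $k$
    vertices cross. By Proposition~\ref{prop:crossing}, no non-zero stress is
    supported on $\Gamma$.

    Write $x_F \defeq \prod_{v \in F} x_v$. Let $A = \bigoplus_m A_m$ be the
    quotient of $\K[x_v : v \in V]$ by all $x_v^2$ and all $x_F$ with
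    $F \notin \Gamma$. The monomials $x_F$ with $F \in \Gamma$ and $|F| = m$
    are a basis of $A_m$. The linear forms
    $\theta_j \defeq \sum_v y_v^j x_v$ satisfy $\theta_j^2 = 0$, as the
    characteristic is two. If a linear functional $\zeta$ on $A_k$ vanishes on
    $\theta_j x_\rho$ for all $0 \leq j \leq k$ and all $(k-1)$-sets $\rho$,
    then $\tau \mapsto \zeta(x_\tau)$ is a stress supported on $\Gamma$, and
    so $\zeta = 0$. This shows that
    \begin{equation}\label{eq:onto}
        A_k \ = \ \theta_0 A_{k-1} + \theta_1 A_{k-1} + \dots +
        \theta_k A_{k-1}\,.
    \end{equation}

    Let $G_1, \dots, G_s$ be a shelling with minimal new faces $M_i$, and put
    $n_i \defeq |G_i \setminus M_i| = d - |M_i|$. The \Defn{standard products}
    are
    \[
        b(i, S) \ \defeq \ x_{M_i} \prod_{j \in S} \theta_j
        \qquad \text{for } 1 \leq i \leq s, \quad
        S \subseteq \{0, 1, \dots, n_i - 1\}\,.
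    \]
    For each $i$, there are as many of degree $k$ as there are $k$-sets $F$
    with $M_i \subseteq F \subseteq G_i$. So the total number of degree $k$ is
    $\dim A_k$, and by~\eqref{eq:h_count} exactly $h_k(\Gamma)$ of these have
    $S = \emptyset$.

    We claim that the standard products span $A$. Let
    $M_i \subseteq F \subseteq G_i$, and assume by descending induction on $i$
    that $x_{F'}$ is in their span for all faces $F'$ whose first facet comes
    after $G_i$. Since $\Van(G_i \setminus M_i) \neq 0$, for each
    $v \in G_i \setminus M_i$ there is a linear combination $\ell_v$ of
    $\theta_0, \dots, \theta_{n_i-1}$ in which $x_v$ has coefficient $1$ and
    all other $x_w$ with $w \in G_i \setminus M_i$ have coefficient $0$. Expand
    $x_{M_i} \prod_{v \in F \setminus M_i} \ell_v$ in two ways. In terms of the
    $\theta_j$, it is a combination of standard products, as $\theta_j^2 = 0$.
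    In terms of the $x_v$, it is $x_F$ plus a combination of monomials
    $x_{F'}$ with $M_i \subseteq F' \not\subseteq G_i$. The first facet
    containing such a face $F'$ comes after $G_i$. The claim follows.

    By the claim and~\eqref{eq:onto}, the space $A_k$ is spanned by the
    elements $\theta_j\, b(i,S)$ with $0 \leq j \leq k$ and
    $|M_i| + |S| = k-1$. If $j < n_i$, such an element is zero or a standard
    product with a non-empty index set. Since $n_i = k + |S|$, the only other
    possibility is $j = k$ and $S = \emptyset$, which accounts for
    $h_{k-1}(\Gamma)$ elements. Hence
    \[
        \dim A_k \ \leq \ \big(\dim A_k - h_k(\Gamma)\big) +
        h_{k-1}(\Gamma)\,. \qedhere
    \]
\end{proof}

All remaining inequalities are instances of this one in a higher dimension.

\begin{proof}[Proof of Theorem~\ref{thm:h}]
    Let $\Gamma \subseteq \partial P$, and put $e \defeq 2k-1-d$ and
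    $r \defeq k-j$. The hypotheses say that $1 \leq r \leq e+1$. Let
    $\triangle \subseteq \R^e$ be an $e$-simplex with vertices labeled
    $1, \dots, e+1$. Let $\Sigma$ be generated by its facets
    $H_1, \dots, H_r$, where $H_l$ omits the vertex $l$. This order is a
    shelling with minimal new faces $N_l = \{1, \dots, l-1\}$. For $e = 0$ we
    have $\Sigma = \{\emptyset\}$.

    Assume that $P$ and $\triangle$ contain the origin in their interiors. The
    free sum $\conv(P \times \{0\} \cup \{0\} \times \triangle)$ is polar to
    the product of the two polar polytopes. It is thus a simplicial polytope
    of dimension $d + e = 2k-1$, whose facets are the unions of a facet of $P$
    and a facet of $\triangle$. Some of these generate the join
    \[
        \Gamma * \Sigma \ \defeq \
        \{F \sqcup F' : F \in \Gamma,\ F' \in \Sigma\}\,.
    \]
    Take a shelling $G_1, \dots, G_s$ of $\Gamma$ with minimal new faces
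    $M_i$, and order the facets $G_i \sqcup H_l$ of the join
    lexicographically. The first one containing $F \sqcup F'$ consists of the
    first $G_i$ containing $F$ and the first $H_l$ containing $F'$. So this is
    a shelling with minimal new faces $M_i \sqcup N_l$,
    and~\eqref{eq:h_count} gives
    $h_m(\Gamma * \Sigma) = h_m(\Gamma) + h_{m-1}(\Gamma) + \dots +
    h_{m-r+1}(\Gamma)$. By Proposition~\ref{prop:middle},
    \[
        h_k(\Gamma) - h_j(\Gamma) \ = \
        h_k(\Gamma * \Sigma) - h_{k-1}(\Gamma * \Sigma) \ \leq \ 0\,. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (3) and (4)]
    Let $0 \leq i < j$ with $i + j \leq d$. Each complex $\Gamma_{-u_R}$ is
    shellable by Lemma~\ref{lem:shelling}, so Theorem~\ref{thm:h} gives
    $h_{d-i}(\Gamma_{-u_R}) \leq h_{d-j}(\Gamma_{-u_R})$. Multiplying by
    $\alpha(R) \geq 0$ and summing over $R$, we get
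    $\gInt_i(P) \leq \gInt_j(P)$ from~\eqref{eq:average}. The choice
    $j = i+1 \leq \lceil d/2 \rceil$, together with
    $\gInt_0(P) = \aInt_{-1}(P) = 0$, gives (3). The choice $j = d-i$
    gives (4) for $i < d/2$, and the case $i = d/2$ is trivial.
\end{proof}

\end{document}
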